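\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}^p}
\newcommand{\Fh}{\mathcal{F}^2}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\comp}{C_\varphi}
\newcommand{\wcomp}{W_{\psi,\varphi}}
\newcommand{\nk}{\widehat K}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ran}{ran}
\setlist[enumerate]{label=(\alph*), leftmargin=*, itemsep=.5ex}

\title[Cyclicity and hypercyclicity on Fock spaces]{Cyclic weighted composition operators and hypercyclic composition operators on Fock spaces}
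\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cyclic weighted composition operators on the Fock spaces $\F(\C^d)$ are characterised, for every $d$ and every $p\geq1$. On the Fock space in infinitely many variables, hypercyclic and supercyclic composition operators are shown to exist, and both classes are characterised in terms of the iterates of the symbol.
\end{abstract}

\maketitle

\section{Introduction}

Composition operators $\comp f=f\circ\varphi$ are among the basic examples of linear dynamics, where the aim is to read the orbits of the operator from the orbits of its symbol. The model result is due to Bourdon and Shapiro~\cite{BS97}: an automorphism of the disc induces a hypercyclic operator on the Hardy space precisely when it fixes no point of the disc. Accounts of the resulting theory can be found in \cite{GM04}, \cite{BM09} and \cite{GP11}.

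On Fock spaces, the bounded composition operators were identified by Carswell et al.~\cite{CMS03}, and the bounded weighted composition operators $\wcomp f=\psi\cdot(f\circ\varphi)$ by Ueki~\cite{Uek07}, Le~\cite{Le14}, and Tien and Khoi~\cite{TK18}. Their dynamics is much more constrained. Jiang et al.~\cite{JPZ17} showed that $\comp$ is never supercyclic on $\Fh(\C^d)$. Carroll and Gilmore~\cite{CG21} proved the same for $\wcomp$ on $\F(\C)$ (see also \cite{MS21}), and proposed the study of higher dimensions. These results leave two problems. The first is to decide which of these operators are at least cyclic. The second is to decide whether supercyclicity is excluded by the Fock structure itself or only by finite dimensionality. We solve both.

The cyclic unweighted composition operators were determined on $\Fh(\C)$ by Guo and Izuchi~\cite{GI08}, and on $\Fh(\C^d)$ by Bayart and Tapia-Garc\'ia~\cite{BT22}. Weighted operators on $\Fh(\C)$ were considered by Mengestie~\cite{Men19}. In Section~\ref{sec:cyclic} we characterise cyclicity for all multipliers, all $d$ and all $p$, and we compute the multiplicity of every non-cyclic operator (Theorem~\ref{thm:cyclic}). Three features are absent from the unweighted theory. Certain Gaussian multipliers of extremal growth destroy cyclicity. A multiplier may have one zero, but only when $d=1$. Finally, if the symbol has no fixed point, then the arithmetic conditions on its eigenvalues disappear and are replaced by the condition $p>2$. The first two features correct the one-variable criterion stated in \cite[Theorem~1.1]{Men21}.

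The second problem concerns the Fock space $\Fh(E)$ over a Hilbert space $E$, on which bounded composition operators have affine symbols $\varphi(z)=Az+b$. Ramesh et al.~\cite{RSV20} ruled out supercyclicity when $b=0$ or $1\notin\sigma(A)$, and asked for a description of the remaining case \cite[Question~3.3]{RSV20}. To our knowledge no supercyclic example was known. Writing $\varphi_n$ for the $n$th iterate of $\varphi$, we prove that $\comp$ is hypercyclic if and only if, along some subsequence,
\[
|\varphi_n(0)|\longrightarrow\infty
\quad\text{and}\quad
(A^{*n}A^n)^{1/|\varphi_n(0)|^2}\longrightarrow I \ \text{ strongly}.
\]
We also characterise mixing and supercyclicity, which answers that question (Theorem~\ref{thm:hyper}). If no non-zero orbit of $A$ tends to zero, then the criterion is exactly that of Bourdon and Shapiro: $\comp$ is hypercyclic if and only if $\varphi$ has no fixed point (Corollary~\ref{cor:BS}). The proofs rest on formulae for the fractional powers of $\comp^{*n}\comp^n$ and $\comp^n\comp^{*n}$ (Theorem~\ref{thm:powers}).

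\section{Background}

\subsection{Fock spaces}

Throughout, $E\neq\{0\}$ is a separable complex Hilbert space with norm $|\cdot|$. For $w,x\in E$, the kernel functions, the normalised kernels and the Weyl operators are
\[
K_w(z)=e^{\ip{z}{w}},\qquad \nk_w=e^{-|w|^2/2}K_w,\qquad (D_xf)(z)=\nk_x(z)f(z-x).
\]
The space $\Fh(E)$ is the Hilbert space of entire functions on $E$ with reproducing kernels $K_w$ (cf.~\cite{Le11}). The operator $D_x$ is unitary on it, and maps $\nk_w$ to a unimodular multiple of $\nk_{w+x}$.

When $E=\C^d$ and $1\leq p<\infty$, the space $\F=\F(E)$ consists of the entire functions with
\[
\norm{f}^p=\Big(\frac{p}{2\pi}\Big)^d\int_E|f(z)|^pe^{-p|z|^2/2}\,\mathrm{d}m(z)<\infty .
\]
A dilation reduces the weights $e^{-\alpha|z|^2/2}$ to this one. We need separable spaces, so \emph{for $p=\infty$ we let $\F$ denote the space of entire functions for which $f(z)e^{-|z|^2/2}$ vanishes at infinity}, with the corresponding supremum norm.

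The following facts hold for $1\leq p\leq\infty$ (cf.~\cite{JPR87}, \cite{Zhu12}). The space $\Pol$ of polynomials is dense in $\F$. The spaces increase with $p$, with continuous inclusions. Each $D_x$ is an isometry with inverse $D_{-x}$. Moreover,
\begin{equation}\label{point}
|f(z)|\leq\norm{f}\,e^{|z|^2/2},\qquad |\nk_w(z)|\,e^{-|z|^2/2}=e^{-|z-w|^2/2}.
\end{equation}
Applying the first estimate in the complementary variables shows that restriction to a subspace $E'$ is bounded from $\F(E)$ to $\F(E')$. We write $\Pol_N$ for the polynomials of degree at most $N$.

\subsection{Bounded weighted composition operators}

The maps $\psi$ and $\varphi$ are entire, and $\psi$ is never identically zero.

\begin{thmA}[Le~\cite{Le14}, Tien and Khoi~\cite{TK18}]\label{thmA}
If $\wcomp$ is bounded on $\F(\C^d)$, then
\[
M(z)\coloneqq|\psi(z)|^2e^{|\varphi(z)|^2-|z|^2}
\]
is bounded, and $\varphi(z)=Az+b$ with $\norm{A}\leq1$.
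\end{thmA}

The usual argument covers every $1\leq p\leq\infty$. Testing on $\nk_{\varphi(z)}$ gives $M(z)\leq\norm{\wcomp}^2$. Take a point at which $\psi\neq0$, and average $\log M$ over a circle of radius $r$ about it in any complex line. The mean of $|\varphi|^2$ is then at most $r^2+O(1)$, and the form of $\varphi$ follows from Parseval's identity.

\begin{thmA}[{Le~\cite[Theorem 1.3]{Le11}}]\label{thmB}
The operator $\comp$ is bounded on $\Fh(E)$ if and only if $\varphi(z)=Az+b$, where $\norm{A}\leq1$ and $A^*b\in\ran(I-A^*A)^{1/2}$.
\end{thmA}

\subsection{Cyclic operators}

Let $T$ be an operator on a separable Banach space. It is \emph{hypercyclic}, \emph{supercyclic} or \emph{cyclic} if, for some vector, the orbit, the set of scalar multiples of the orbit, or the span of the orbit, respectively, is dense. It is \emph{mixing} if $T^n(O_1)$ meets $O_2$ for all large $n$, whenever $O_1$ and $O_2$ are non-empty open sets.

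A family $\mathcal S$ of operators is \emph{transitive} if for all such $O_1,O_2$ there is $S\in\mathcal S$ with $S(O_1)\cap O_2\neq\emptyset$. By Baire's theorem, $\{Sx:S\in\mathcal S\}$ is then dense for a residual set of vectors $x$.

The \emph{multiplicity} $\mu(T)$ is the least number of vectors whose orbits together span a dense subspace, so $T$ is cyclic when $\mu(T)=1$. We use two elementary lower bounds. First, $\mu(T)\geq\dim\ker(T^*-\lambda)$ for each $\lambda\in\C$. Second, $\mu(T)\geq\mu(S)$ if $JT=SJ$ for a bounded operator $J$ with dense range.

Suppose that an invertible $d\times d$ matrix $A$ has $r$ Jordan blocks, with eigenvalues $\lambda_1,\dots,\lambda_r$, one for each block. We call $A$ \emph{non-resonant} if $r\geq d-1$ and $\lambda_1^{\alpha_1}\cdots\lambda_r^{\alpha_r}\neq1$ for all $\alpha\in\Z^r\setminus\{0\}$.

\begin{thmA}[Bayart and Tapia-Garc\'ia~\cite{BT22}]\label{thmC}
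A bounded operator $\comp$ on $\Fh(\C^d)$ is cyclic if and only if $A$ is invertible and non-resonant.
\end{thmA}

Theorem~\ref{thmC} is not used below. It is recovered as a case of Theorem~\ref{thm:cyclic}.

\section{A normal form for $\wcomp$ and its zero-free multipliers}

In this section and the next, $E=\C^d$ and $\wcomp$ is bounded on $\F$, $1\leq p\leq\infty$, with $\varphi(z)=Az+b$. The operator $D_{-x}\wcomp D_x$ is again a weighted composition operator. Its symbol is $Az+b-(I-A)x$, and its multiplier is $\psi(z+x)$ times the exponential of an affine function.

\begin{lemma}\label{lem:normal}
After conjugation by a Weyl operator, there is an orthogonal decomposition $E=E_u\oplus E_s$ in which
\begin{equation}\label{normal}
\varphi(u,s)=(Uu+b,\,Bs),\qquad \psi(u,s)=\nk_{-b}(u)\,\chi(s).
\end{equation}
Here $U$ is unitary, $Ub=b$, the spectral radius of $B$ is less than $1$, and $\chi$ is entire. The symbol has a fixed point if and only if $b=0$.
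\end{lemma}

\begin{proof}
Since $A$ is a contraction, $Ax=\lambda x$ with $|\lambda|=1$ implies $A^*x=\overline\lambda x$. The span $E_u$ of these eigenvectors therefore reduces $A$, and $A=U\oplus B$. For the same reason $\ker(I-A)=\ran(I-A)^\perp$. A suitable conjugation thus places $b$ in $\ker(I-A)$, and then $b\in\ran(I-A)$ only if $b=0$. For fixed $s$, the boundedness of $M$ says that $\psi(u,s)e^{\ip{u}{b}}$ is bounded in $u$. It is constant in $u$ by Liouville's theorem.
\end{proof}

Suppose that $\psi$ is zero-free. Since $\psi\in\F$, we have $\psi=e^q$ for a polynomial $q$ of degree at most two. Let $q_2$ be its homogeneous quadratic part, and set
\begin{equation}\label{Delta}
\Delta(z)=|z|^2-|Az|^2-2\Re q_2(z).
\end{equation}
This real quadratic form is the leading part of $-\log M$, so $\Delta\geq0$. It is unchanged by Weyl conjugation. We say that $\wcomp$ is \emph{critical} if there exists $x\neq0$ such that
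\[
A^nx\to0\quad\text{and}\quad\Delta(A^nx)=0\ \text{ for all } n\geq0.
\]
The zero set of $\Delta$ is a real subspace, so it suffices to check the equalities for $n<2d$. The set of such $x$ is a discrete relative of the singular space of Hitrik and Pravda-Starov~\cite{HP09}. If $q_2=0$, the equalities give $|A^nx|=|x|$, so an unweighted composition operator is never critical.

\begin{eg}\label{eg:one}
Let $d=1$, $A=\lambda\neq0$ and $\psi(z)=e^{a_0+a_1z+a_2z^2}$. Then $\wcomp$ is critical precisely when $\lambda$ is real, $|\lambda|<1$ and $|a_2|=(1-\lambda^2)/2$. These are the operators whose iterates are studied in \cite[Theorems 4.3 and 4.4]{CG21}.
\end{eg}

The next lemma is of a known type (cf.~Izuchi~\cite{Izu05}). We include a proof which covers all $p$ and $d$.

\begin{lemma}\label{lem:dense}
Let $\Theta$ be a polynomial of degree at most two, with quadratic part $\Theta_2$. If $\Phi(z)=|z|^2-2\Re\Theta_2(z)$ is positive definite, then $e^\Theta\Pol$ is a dense subspace of $\F$.
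\end{lemma}

\begin{proof}
Complete the square in $|z|^2-2\Re\Theta(z)$. Division by $e^\Theta$, followed by a translation, then identifies $\F$ with the space $X$ of entire $g$ for which $G=ge^{-\Phi/2}$ lies in $L^p$, or in $C_0$ if $p=\infty$. Each such $G$ is bounded, by \eqref{point}. Clearly $\Pol\subset X$, and we must show that it is dense.

The set $\Omega=\{\zeta\in\C:\Phi(\zeta z)<\Phi(z)\text{ for all }z\neq0\}$ is open and convex, and contains $[0,1)$. For $g\in X$, the function $g(\zeta z)e^{-\Phi(z)/2}$ has Gaussian decay in $z$, locally uniformly in $\zeta\in\Omega$. Hence $\zeta\mapsto g(\zeta\,\cdot)$ is holomorphic from $\Omega$ to $X$. Its Taylor coefficients at $0$ are polynomials, so by the identity theorem it takes its values in $\overline\Pol$. Finally $g(r\,\cdot)\to g$ as $r\uparrow1$, because $G(rz)e^{-(1-r^2)\Phi(z)/2}\to G(z)$ in $L^p$, respectively $C_0$.
\end{proof}

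Now let $\wcomp$ be in the form \eqref{normal}, with $A$ invertible and $\psi$ zero-free. Multiplying by a constant, we may assume that $\chi=e^{q_1+q_2}$ with $q_1$ linear. Define
\begin{equation}\label{Theta}
\Theta(s)=\sum_{j=0}^\infty(q_1+q_2)(B^js),
\end{equation}
which we also regard as a polynomial on $E$ that does not depend on $u$. Since $\chi=e^{\Theta-\Theta\circ B}$,
\begin{equation}\label{conj}
\wcomp(e^\Theta g)(u,s)=e^{\Theta(s)}\,\nk_{-b}(u)\,g(Uu+b,Bs).
\end{equation}

\begin{lemma}\label{lem:dichotomy}
If $\wcomp$ is not critical, then $e^\Theta\Pol$ is a dense subspace of $\F$. If it is critical, then there is a real subspace $Z\neq\{0\}$ of $E_s$ such that $BZ=Z$ and $2\Re\Theta(s)=|s|^2$ on $Z$.
\end{lemma}

\begin{proof}
By telescoping,
\begin{equation}\label{telescope}
|s|^2-2\Re\Theta_2(s)=\sum_{j=0}^\infty\Delta(B^js),\qquad s\in E_s.
\end{equation}
Let $Z$ be the null space of this non-negative form. Then $Z\neq\{0\}$ exactly when $\wcomp$ is critical, so the first statement follows from Lemma~\ref{lem:dense}. We have $BZ\subset Z$, and equality holds because $B$ is invertible. On $Z$, the real-linear function $2\Re q_1(s)=\log M(0,s)$ is bounded above, and hence vanishes. The real part of the linear term of $\Theta$ therefore vanishes on $Z$ as well.
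\end{proof}

\begin{thm}\label{thm:critical}
If $A$ is invertible and $\wcomp$ is critical, then $\wcomp^*$ has an eigenvalue of infinite multiplicity.
\end{thm}

\begin{proof}
We keep the above normalisation. For $f\in\F$ and $n\in\Z$, set
\[
f_n(s)=e^{-|nb|^2/2-\Theta(s)}f(nb,s),\qquad s\in E_s.
\]
By \eqref{conj}, $(\wcomp f)_n(s)=f_{n+1}(Bs)$. By \eqref{point}, $|f_n(s)|\leq\norm{f}e^{|s|^2/2-\Re\Theta(s)}$, and in particular $|f_n|\leq\norm{f}$ on $Z$.

Choose a norm $|\cdot|_*$ on $E_s$ and $0<\theta<\lambda<1$ with $|Bs|_*\leq\theta|s|_*$. For $x\in Z$, define
\[
\Lambda_x(f)=\sum_{n\in\Z}\lambda^{-n}\big(f_n(B^nx)-f_n(0)\big).
\]
The terms with $n<0$ are at most $2\lambda^{|n|}\norm{f}$ in modulus. By Cauchy's estimates on a fixed ball, those with $n\geq0$ are $O((\theta/\lambda)^n\norm{f})$. Thus $\Lambda_x$ is a bounded functional, and shifting the index gives $\wcomp^*\Lambda_x=\lambda\Lambda_x$.

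Fix $x\in Z\setminus\{0\}$ and distinct $\tau_1,\dots,\tau_k\in(\theta,1]$, and put $x_i=\tau_ix$. We show that the functionals $\Lambda_{x_i}$ are linearly independent. The numbers $a_n=|B^{-n}x|_*$ satisfy $a_n\leq\theta a_{n+1}$. Comparing the norms $\tau_ia_n$ and $\tau_ja_m$ gives $c>0$ such that
\begin{equation}\label{separate}
|B^{-n}x_i-B^{-m}x_j|\geq c\,\theta^{-m},\qquad m\geq1,\quad (i,n)\neq(j,m).
\end{equation}
Let $f$ be the normalised kernel at the point $(-mb,B^{-m}x_j)$. By \eqref{point},
\[
|f_{-m}(B^{-m}x_j)|=1,\qquad |f_n(s)|\leq e^{|s|^2/2-\Re\Theta(s)}\,e^{-|s-B^{-m}x_j|^2/2}.
\]
Put $\varepsilon_m=\exp(-c'\theta^{-2m})$ for a small $c'>0$. By \eqref{separate}, all the other values $f_n(B^nx_i)$ are $O(\varepsilon_m)$. Also $f_n=O(\varepsilon_m)$ on any fixed ball, uniformly in $n$. Estimating the series as before, we obtain
\[
|\Lambda_{x_i}(f)|=\delta_{ij}\lambda^m+O(\varepsilon_m).
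\]
Since $\varepsilon_m=o(\lambda^m)$, the $k\times k$ matrix of these values is invertible for large $m$.
\end{proof}

\section{Cyclic weighted composition operators on Fock spaces}\label{sec:cyclic}

We can now state the first main result. Zeros are counted with multiplicity.

\begin{thm}\label{thm:cyclic}
Let $\wcomp$ be bounded on $\F(\C^d)$, $1\leq p\leq\infty$, with $\varphi(z)=Az+b$. Then $\wcomp$ is cyclic if and only if $A$ is invertible and one of the following holds.
\begin{enumerate}
\item $\psi$ is zero-free, $\wcomp$ is not critical, $\varphi$ has a fixed point, and $A$ is non-resonant.
\item $\psi$ is zero-free, $\wcomp$ is not critical, $\varphi$ has no fixed point, and $p>2$.
\item $d=1$ and $\psi$ has exactly one zero.
\end{enumerate}
If $d=1$, $A\neq0$ and $\psi$ has exactly $k$ zeros, $1\leq k<\infty$, then $\mu(\wcomp)=k$. Every other non-cyclic $\wcomp$ has infinite multiplicity.
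\end{thm}

In view of Example~\ref{eg:one}, the one-variable case reads as follows.

\begin{cor}
A bounded operator $\wcomp$ on $\F(\C)$, with $\varphi(z)=\lambda z+b$, is cyclic in exactly the following cases.
\begin{enumerate}
\item $|\lambda|=1$ and $\lambda$ is not a root of unity.
\item $\lambda=1$, $b\neq0$ and $p>2$.
\item $0<|\lambda|<1$ and $\psi$ has exactly one zero.
\item $0<|\lambda|<1$ and $\psi(z)=e^{a_0+a_1z+a_2z^2}$, where $\lambda\notin\R$ or $|a_2|<(1-|\lambda|^2)/2$.
\end{enumerate}
\end{cor}

For instance, $f\mapsto zf(z/2)$ is cyclic, while $f\mapsto e^{3z^2/8}f(z/2)$ is not. The condition in \cite[Theorem 1.1]{Men21}, that $\psi$ be zero-free and $\lambda^k\neq\lambda$ for $k\geq2$, is thus neither necessary nor sufficient on $\Fh(\C)$.

Two further lemmas are required. The first is the algebraic content of Theorem~\ref{thmC}, and the role of the Jordan blocks in it was discovered in \cite{BT22}.

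\begin{lemma}\label{lem:algebra}
Let $A$ be invertible, and let $C_Ag=g\circ A$ on $\Pol$. If $A$ is non-resonant, then every eigenspace of $C_A$ is one-dimensional. Otherwise, the dimensions of the eigenspaces of $C_A|_{\Pol_N}$ are unbounded as $N\to\infty$.
\end{lemma}

\begin{proof}
Choose a Jordan basis of linear forms, in which the $i$th chain starts with $x_i$, where $C_Ax_i=\lambda_ix_i$. If the chain has length at least two, we can choose its next element $y_i$ so that $C_Ay_i=\lambda_i(y_i+x_i)$. If it has length at least three, we can choose the next one, $w_i$, so that $C_Aw_i=\lambda_i(w_i+y_i+x_i/2)$.

Let $A$ be non-resonant. If $r=d$, then the monomials in the $x_i$ form a basis of eigenvectors with distinct eigenvalues. If $r=d-1$, suppose that the first chain has length two. Each generalised eigenspace is spanned by the monomials $x_1^{n-j}y_1^jx_2^{\alpha_2}\cdots x_r^{\alpha_r}$, $0\leq j\leq n$, for fixed $n,\alpha_2,\dots,\alpha_r$. An eigenvector in this space is invariant under $y_1\mapsto y_1+x_1$. It is therefore independent of $y_1$, and so unique up to a constant.

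If $A$ is resonant, then there are non-proportional eigenvectors $F$ and $G$ with the same eigenvalue. For a relation $\lambda^\alpha=1$, take $x^{\alpha_+}$ and $x^{\alpha_-}$, where $\alpha_\pm$ are the positive and negative parts of $\alpha$. For two chains of length at least two, take $x_1x_2$ and $x_1y_2-x_2y_1$. For a chain of length at least three, take $x_1^2$ and $y_1^2-2x_1w_1$. Since $F/G$ is not constant, the eigenvectors $F^jG^{n-j}$, $0\leq j\leq n$, are linearly independent.
\end{proof}

The second lemma accounts for the condition $p>2$. This threshold is familiar from the theorem of Atzmon and Olevskii on integer translates \cite{AO96}, and from the work on bilateral shifts in \cite{AAG08} and \cite{Shk07}. Here the shift must be coupled with an arbitrary invertible matrix. The proof is given in Section~\ref{sec:shift}.

\begin{lemma}\label{lem:shift}
Let $2<p<\infty$, and let $L$ be an invertible operator on a finite-dimensional space $Y$. Define $T$ on $\ell^p(\Z;Y)$ by $(Ty)_n=Ly_{n-1}$. Then the polynomials in $T$ form a transitive family.
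\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Write $W=\wcomp$. Suppose that $A$ is singular, and take a complex line parallel to a vector of $\ker A$ on which $\psi\not\equiv0$. On this line every function in $\ran W$ is a constant multiple of $\psi$. Hence $\ker W^*$ is infinite-dimensional and $\mu(W)=\infty$. From now on $A$ is invertible and $W$ has the form \eqref{normal}.

\medskip
We first suppose that $\psi$ has zeros. Every function in $\ran W$ is divisible by $\psi$, so $\mu(W)$ is at least the number of zeros. This number is infinite when $d\geq2$.

It remains to consider $d=1$ and $\psi=\Pi e^{q_1+q_2}$, where $\Pi$ is a polynomial of degree $k\geq1$ and $q_j$ is homogeneous of degree $j$. By \eqref{normal}, $\varphi(z)=\lambda z$ with $0<|\lambda|<1$. Define $\Delta$ and $\Theta$ by \eqref{Delta} and \eqref{Theta}. If $\Delta(x)\leq0$ for some $x\neq0$, then $M=|\Pi|^2e^{2\Re q_1-\Delta}$ is unbounded on $\R x$. So $\Delta$ is positive definite, and $e^\Theta\Pol$ is dense by \eqref{telescope} and Lemma~\ref{lem:dense}. Now $W(e^\Theta g)=e^\Theta\,\Pi\, g(\lambda\,\cdot)$, so $W$ raises the degree of $g$ by exactly $k$. The orbits of $e^\Theta z^j$, $0\leq j<k$, therefore span $e^\Theta\Pol$, and $\mu(W)=k$.

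\medskip
We may now assume that $\psi$ is zero-free. If $W$ is critical, then $\mu(W)=\infty$ by Theorem~\ref{thm:critical}. So we assume that it is not, and normalise it so that \eqref{conj} holds. By Lemma~\ref{lem:dichotomy}, $e^\Theta\Pol$ is dense. Let $O_1$ and $O_2$ be non-empty open subsets of $\F$.

\medskip
Suppose that $b=0$, so that $W(e^\Theta g)=e^\Theta C_Ag$. The map sending $f$ to the $N$th Taylor polynomial of $e^{-\Theta}f$ at $0$ is a bounded surjection onto $\Pol_N$ which intertwines $W$ with $C_A$. If $A$ is resonant, Lemma~\ref{lem:algebra} gives $\mu(W)=\infty$.

If $A$ is non-resonant, choose $N$ so that $e^\Theta\Pol_N$ meets both $O_1$ and $O_2$. By Lemma~\ref{lem:algebra}, the restriction of $W$ to this finite-dimensional invariant subspace is cyclic. Its cyclic vectors form the complement of a proper algebraic set, so one of them lies in $O_1$. Some polynomial in $W$ maps this vector into $O_2$. The polynomials in $W$ are thus transitive, and $W$ is cyclic.

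\medskip
Next suppose that $b\neq0$ and $p\leq2$. Restriction to the line $\C b$ maps $\F$ boundedly onto a dense subspace of $\Fh(\C b)$, and intertwines $W$ with $D_{-b}$. The Bargmann transform makes the latter unitarily equivalent to a non-zero translation of $L^2(\R)$ (cf.~\cite{Fol89}). This is a bilateral shift of infinite multiplicity, so $\mu(W)=\infty$.

\medskip
Finally, suppose that $b\neq0$ and $p>2$. Write $E=\C b\oplus E'$, where $E'=b^\perp$ reduces $A$. For a function $h$ on $\C b$ and a polynomial $g$ on $E'$, formula \eqref{conj} reads
\[
W(h\otimes e^\Theta g)=D_{-b}h\otimes e^\Theta C_Ag.
\]
Let $h_j$ be the monomial of degree $j$ on $\C b$. Choose $N$ so that $O_1$ and $O_2$ both contain functions $\sum_{j=0}^Nh_j\otimes e^\Theta g_j$ with $g_j\in\Pol_N(E')$. Let $Y=\Pol_N(E')^{N+1}$, let $L$ act as $C_A$ in each coordinate, and put $p_0=\min(p,3)$. Define
\[
J\colon\ell^{p_0}(\Z;Y)\to\mathcal F^{p_0}\subset\F,\qquad
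J\big((g_{n,j})\big)=\sum_{n\in\Z}\sum_{j=0}^ND_{-nb}h_j\otimes e^\Theta g_{n,j}.
\]
For $u\in\C b$ we have $|D_{-nb}h_j(u)|e^{-|u|^2/2}\leq Ce^{-|u+nb|^2/4}$, and the sum of these majorants over $n$ is bounded. So $J$ is bounded, by H\"older's inequality. Moreover $WJ=JT$, with $T$ as in Lemma~\ref{lem:shift}. The sets $J^{-1}(O_1)$ and $J^{-1}(O_2)$ are open and non-empty, so the lemma gives a polynomial $r$ for which $r(W)(O_1)$ meets $O_2$. Hence $W$ is cyclic.
\end{proof}

\subsection{The bilateral shift when $p>2$}\label{sec:shift}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
We identify a function in $L^2$ of the unit circle with its sequence of Fourier coefficients. Then $\norm{x}_{\ell^p}\leq\norm{x}_{L^2}$, and $(Tx)(\zeta)=\zeta Lx(\zeta)$.

We first show that, for each $\varepsilon>0$, the scalar $L^2$ functions which vanish off a set of measure less than $\varepsilon$ are dense in $\ell^p(\Z)$. Fix $1/p<\gamma<1/2$, put $a=N^{-\gamma}$, and consider the Riesz product
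\[
\rho(e^{i\tau})=\prod_{j=1}^N(1+a\cos3^j\tau).
\]
As $N\to\infty$,
\[
\norm{\rho-1}_{\ell^p}^p=\big(1+2(a/2)^p\big)^N-1\longrightarrow0.
\]
On the other hand, the inequality $\log(1+\xi)\leq\xi-\xi^2/4$ for $|\xi|<1$ gives
\[
\log\rho\leq-\frac{Na^2}{8}+\sum_{j=1}^N\Big(a\cos3^j\tau-\frac{a^2}{8}\cos(2\cdot3^j\tau)\Big).
\]
The sum has $L^2$ norm at most $(Na^2)^{1/2}$, and $Na^2\to\infty$. So $\rho\to0$ in measure. For a trigonometric polynomial $x$ and $\delta>0$, the function $x'=x\rho\ind_{\{\rho>\delta\}}$ thus vanishes off a set of small measure, and
\[
\norm{x'-x}_{\ell^p}\leq\norm{x}_{\ell^1}\norm{\rho-1}_{\ell^p}+\delta\norm{x}_{L^2}.
\]
This proves the density.

Let $e_1,\dots,e_m$ be a basis of generalised eigenvectors of $L$, with eigenvalues $\lambda_i$, and put $\omega_i=\lambda_i/|\lambda_i|$. Given non-empty open sets $O_1$ and $O_2$, we can find $x=\sum x_ie_i\in O_1$ and $y=\sum y_ie_i\in O_2$ such that $x_i,y_i\in L^2$ vanish off a set $\Sigma_i$, and the rotated sets $\omega_i\Sigma_i$ are pairwise disjoint. Indeed, approximate the coordinates one index at a time. At step $i$, take $\Sigma_i$ of such small measure that deleting $\overline{\omega_j}\omega_i\Sigma_i$ from $\Sigma_j$, for $j<i$, changes $x_j$ and $y_j$ as little as we please in $L^2$.

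Now approximate by simple functions, and approximate their level sets by finite unions of arcs. We may thereby assume that
\[
x(\zeta)=\sum_l\xi_l\ind_{I_l}(\omega_{i(l)}\zeta)\,e_{i(l)},\qquad
y(\zeta)=\sum_l\eta_l\ind_{I_l}(\omega_{i(l)}\zeta)\,e_{i(l)},
\]
where the $I_l$ are finitely many disjoint proper closed arcs and each $\xi_l\neq0$. The arcs $|\lambda_{i(l)}|I_l$ have disjoint compact neighbourhoods whose union has connected complement. By Runge's theorem, there are polynomials $r_k$ which converge uniformly to $\eta_l/\xi_l$ on the $l$th neighbourhood, for every $l$. Their derivatives of each positive order tend to zero on the arcs. So, for $i=i(l)$, uniformly for $\omega_i\zeta\in I_l$,
\[
r_k(\zeta L)e_i=\sum_{j<m}\frac{r_k^{(j)}(\zeta\lambda_i)}{j!}\,\zeta^j(L-\lambda_i)^je_i\longrightarrow\frac{\eta_l}{\xi_l}\,e_i.
\]
Hence $r_k(T)x\to y$ in $L^2$, and therefore in $\ell^p$.
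\end{proof}

\section{Iterates of $\comp$ in infinitely many variables}\label{sec:iterates}

For the rest of the paper $E$ may be infinite-dimensional, and $\comp$ is bounded on $\Fh(E)$, with $\varphi(z)=Az+b$. Then $\comp^n$ has symbol $\varphi_n(z)=A^nz+b_n$, where $b_n=\varphi_n(0)$. We set
\[
P_n=A^{*n}A^n,\quad Q_n=A^nA^{*n},\qquad X_n=\comp^{*n}\comp^n,\quad Y_n=\comp^n\comp^{*n}.
\]
For $t>0$ we use three functions of $s\in[0,1]$, defined at $s=1$ by continuity:
\[
g_t(s)=\frac{1-s^t}{1-s},\qquad u_t(s)=\frac{g_t(s)-t}{1-s},\qquad v_t(s)=\frac{t-sg_t(s)}{1-s}=t-su_t(s).
\]

\begin{thm}\label{thm:powers}
For $t>0$, $n\geq1$ and $w\in E$,
\begin{align*}
\log\ip{X_n^t\nk_w}{\nk_w}&=-\ip{u_t(Q_n)b_n}{b_n}+2\Re\ip{g_t(Q_n)b_n}{w}-\ip{(I-Q_n^t)w}{w},\\
\log\ip{Y_n^t\nk_w}{\nk_w}&=\ip{v_t(Q_n)b_n}{b_n}+2\Re\ip{A^{*n}g_t(Q_n)b_n}{w}-\ip{(I-P_n^t)w}{w}.
\end{align*}
\end{thm}

\begin{proof}
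It suffices to take $n=1$, and we drop the index. We use standard facts on second quantisation. If $0\leq R\leq I$, then $C_R$ acts on the homogeneous polynomials of degree $m$ as the $m$th symmetric tensor power of $R$ (cf.~\cite{Le11}). So $C_R\geq0$ and $C_R^t=C_{R^t}$. Since $C_RK_w=K_{Rw}$,
\begin{equation}\label{thermal}
\ip{(D_xC_RD_x^*)^t\nk_w}{\nk_w}=\exp\big(-\ip{(I-R^t)(w-x)}{w-x}\big).
\end{equation}
From $\comp K_w=e^{\ip{b}{w}}K_{A^*w}$ and $\comp^*K_w=K_{\varphi(w)}$ we obtain
\begin{align*}
\log\ip{X\nk_w}{\nk_w}&=2\Re\ip{b}{w}-\ip{(I-Q)w}{w},\\
\log\ip{Y\nk_w}{\nk_w}&=|b|^2+2\Re\ip{A^*b}{w}-\ip{(I-P)w}{w}.
\end{align*}

Suppose first that $\norm{A}<1$, and put $y=(I-Q)^{-1}b$ and $x=A^*y$. A bounded operator $S$ is determined by the function $\ip{SK_w}{K_w}$, because $\ip{SK_w}{K_z}$ is holomorphic in $z$ and antiholomorphic in $w$. Completing the squares and comparing with \eqref{thermal} at $t=1$ therefore gives
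\[
X=e^{\ip{b}{y}}D_yC_QD_y^*,\qquad Y=e^{\ip{b}{y}}D_xC_PD_x^*.
\]
Both formulae now follow on expanding \eqref{thermal} and using $P^tA^*=A^*Q^t$.

In general, apply this case to $C_{rI}\comp$, $0<r<1$, whose symbol is $rAz+b$. The self-adjoint contractions $C_{rI}$ tend strongly to $I$ as $r\uparrow1$, and $S\mapsto S^t$ is strongly continuous on bounded sets of positive operators. So the inner products on the left converge. The right-hand sides converge because $s^t$, $g_t$, $u_t$ and $v_t$ are continuous on $[0,1]$.
\end{proof}

For $0<t\leq1/2$ we have
\begin{equation}\label{elementary}
t\leq g_t\leq1,\qquad \sqrt s\,g_t(s)\leq t,\qquad \tfrac14g_t\leq u_t\leq g_t,\qquad \tfrac12t\leq v_t\leq t.
\end{equation}
To see this, note that $1-s^t$ is concave in $t$, so $g_t/t$ is non-increasing in $t$. Comparison with $t=1/2$ gives $t\leq g_t(s)(1+\sqrt s)/2$, whence $g_t\geq t$, $u_t\geq g_t/4$ and $v_t\leq t$. The second estimate follows from $1-s^t\leq t\log(1/s)$ and $\sqrt s\log(1/s)\leq1-s$. It implies $u_t\leq g_t$ and $v_t\geq t/2$. Lastly, $g_t\leq1$ because $s^t\geq s$.

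The quantity which governs supercyclicity is
\begin{equation}\label{H}
H_n(t)\coloneqq\ip{g_t(A^nA^{*n})\,b_n}{b_n}.
\end{equation}
It is continuous in $t>0$. For $0<t\leq1/2$, it follows from \eqref{elementary} that $|g_t(Q_n)b_n|^2\leq H_n(t)$ and $|A^{*n}g_t(Q_n)b_n|\leq t|b_n|$. Together with Theorem~\ref{thm:powers}, this gives for such $t$
\begin{gather}
t|b_n|^2\leq H_n(t)\leq|b_n|^2,\qquad e^{-H_n(t)}\leq\ip{X_n^t1}{1}\leq1,\label{Hbounds}\\
\ip{X_n^t\nk_w}{\nk_w}\leq\exp\big(-\tfrac14H_n(t)+2|w|H_n(t)^{1/2}\big),\label{Xbound}\\
\ip{Y_n^t\nk_w}{\nk_w}\leq\exp\big(t|b_n|^2+2t|b_n||w|-\ip{(I-P_n^t)w}{w}\big).\label{Ybound}
\end{gather}

We also need to know that small powers of $Y_n$ are asymptotically scalar.

\begin{lemma}\label{lem:concentration}
Suppose that $t_k\to0$, that $t_k|b_{n_k}|^2\leq1$, and that $P_{n_k}^{t_k}\to I$ strongly. Then there are numbers $\sigma_k\geq t_k|b_{n_k}|^2/2$ such that $\norm{(Y_{n_k}^{t_k}-e^{\sigma_k})\nk_w}\to0$ for every $w\in E$.
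\end{lemma}

\begin{proof}
As $t\downarrow0$, the functions $v_t/t$ decrease to $v(s)=(1-s+s\log s)/(1-s)^2$, where $v(0)=1$ and $v(1)=1/2$. The convergence is uniform by Dini's theorem, and $1/2\leq v\leq1$. Put $\sigma_k=t_k\ip{v(Q_{n_k})b_{n_k}}{b_{n_k}}\leq1$. We have $t_k|b_{n_k}|\to0$, and $P_{n_k}^{2t_k}\to I$ strongly. Theorem~\ref{thm:powers} therefore gives
\[
\ip{Y_{n_k}^{t_k}\nk_w}{\nk_w}=e^{\sigma_k}+o(1),\qquad\ip{Y_{n_k}^{2t_k}\nk_w}{\nk_w}=e^{2\sigma_k}+o(1).
\]
The result follows on expanding the square of the norm.
\end{proof}

\section{Hypercyclic and supercyclic composition operators on Fock spaces}

The second main result is the following.

\begin{thm}\label{thm:hyper}
Let $\comp$ be bounded on $\Fh(E)$, with $\varphi(z)=Az+b$ and $b_n=\varphi_n(0)$, and let $H_n$ be given by \eqref{H}.
\begin{enumerate}
\item $\comp$ is hypercyclic if and only if there is an increasing sequence $\{n_k\}$ such that
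\begin{equation}\label{HC}
|b_{n_k}|\to\infty\quad\text{and}\quad(A^{*n_k}A^{n_k})^{1/|b_{n_k}|^2}\to I\ \text{ strongly}.
\end{equation}
It is mixing if and only if \eqref{HC} holds with $n_k=k$.
\item $\comp$ is supercyclic if and only if there are an increasing sequence $\{n_k\}$ and positive numbers $t_k\to0$ such that
\begin{equation}\label{SC}
H_{n_k}(t_k)\to\infty\quad\text{and}\quad(A^{*n_k}A^{n_k})^{t_k}\to I\ \text{ strongly}.
\end{equation}
\end{enumerate}
\end{thm}

We begin with two necessary conditions for supercyclicity. The operator $A$ must be injective, since otherwise all functions in $\ran\comp$ are constant on some line. Also, $\varphi$ cannot have a fixed point $z_0$. Indeed, a supercyclic vector could not vanish at $z_0$, and the $\varphi$-orbit of any point $z_1\neq z_0$ is bounded. All multiples of the orbit of this vector would then lie in a proper closed set $\{f:|f(z_1)|\leq C|f(z_0)|\}$.

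If $\varphi$ has no fixed point, then $\{b_n\}$ is unbounded. Otherwise a weak limit point of its Ces\`aro means would be fixed by $\varphi$.

The next lemma links the dynamics to the operators of Section~\ref{sec:iterates}. We write $\ind_\Omega(S)$ for the spectral projections of a positive operator $S$.

\begin{lemma}\label{lem:spectral}
Let $\{S_k\}$ be a sequence of operators on a Hilbert space.
\begin{enumerate}
\item Suppose that $\ind_{(\varepsilon,\infty)}(S_k^*S_k)$ and $\ind_{[0,1/\varepsilon]}(S_kS_k^*)$ tend strongly to $0$, for every $\varepsilon>0$. Then for all $f$ and $h$ there are $f_k\to f$ with $S_kf_k\to h$.
\item Suppose that $S_kf\to f$ for all $f$ in a dense set, and let $R_k\to\infty$. Then $\ind_{(R_k,\infty)}(S_k^*S_k)$ and $\ind_{[0,1/R_k]}(S_kS_k^*)$ tend strongly to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=S_k$. For (a), take $f_k=(I+S^*S)^{-1}f+S^*(I+SS^*)^{-1}h$. Then
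\begin{align*}
f_k-f&=-S^*S(I+S^*S)^{-1}f+S^*(I+SS^*)^{-1}h,\\
Sf_k-h&=S(I+S^*S)^{-1}f-(I+SS^*)^{-1}h.
\end{align*}
The squared norm of each term has the form $\ip{F(S^*S)f}{f}$ or $\ip{G(SS^*)h}{h}$. Here $F$ and $G$ are fixed bounded continuous functions with $F(0)=0$ and $G(\infty)=0$, so all four terms tend to zero.

For (b), it suffices to test the projections on the dense set, and there we use
\[
\norm{\ind_{(R,\infty)}(S^*S)f}\leq R^{-1/2}\norm{Sf},\qquad
\norm{\ind_{[0,1/R]}(SS^*)f}\leq\norm{f-Sf}+R^{-1/2}\norm{f}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
We often write $n$ and $t$ for $n_k$ and $t_k$, and we use two remarks. A sequence of orthogonal projections tends strongly to $0$ once it does so on every $\nk_w$. Also, if
\begin{equation}\label{scaling}
\limsup_{k\to\infty}\ip{(I-P_n^t)w}{w}\leq C\quad\text{for all }w\in E,
\end{equation}
with $C$ independent of $w$, then $P_n^t\to I$ strongly. This follows on replacing $w$ by its large multiples, since $0\leq P_n^t\leq I$.

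\medskip\noindent
(a) Assume \eqref{HC}, and put $t=|b_n|^{-2}$. Lemma~\ref{lem:concentration} applies with $e^{\sigma_k}\geq e^{1/2}>3/2$. So the spectral projection of $Y_n$ on $[0,(3/2)^{1/t}]$ tends strongly to $0$. Since $H_n(1/2)\geq|b_n|^2/2\to\infty$, estimate \eqref{Xbound} gives $\ip{X_n^{1/2}\nk_w}{\nk_w}\to0$. Hence $\ind_{(\varepsilon,\infty)}(X_n)\to0$ strongly for each $\varepsilon>0$. By Lemma~\ref{lem:spectral}(a), $\comp$ is hypercyclic, and it is mixing if $n_k=k$.

Conversely, let $h$ be a hypercyclic vector. Choose increasing $n_k$ with $\norm{\comp^{n_k}h-kh}\leq1$, and put $S_k=k^{-1}\comp^{n_k}$. Then $S_kf\to f$ for every $f$ in the orbit of $h$. Lemma~\ref{lem:spectral}(b), with $R_k=k$, shows that $\ind_{[0,k]}(Y_n)\to0$ strongly. In particular $e^{|b_n|^2}=\ip{Y_n1}{1}\to\infty$. With $t=|b_n|^{-2}$ we also obtain $\liminf\ip{Y_n^t\nk_w}{\nk_w}\geq1$ for every $w$. By \eqref{Ybound}, this gives \eqref{scaling} with $C=1$, and \eqref{HC} follows.

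If $\comp$ is mixing, then every subsequence of its powers is transitive. The argument just given then finds, within any subsequence, a further one that satisfies \eqref{HC}. So \eqref{HC} holds along the full sequence.

\medskip\noindent
(b) Assume \eqref{SC}. If $t|b_n|^2\geq1$ for infinitely many $k$, then \eqref{HC} holds along these $k$, because $P_n^t\leq P_n^{1/|b_n|^2}\leq I$. In that case $\comp$ is even hypercyclic.

So we may assume that $t|b_n|^2\leq1$. Put $S_k=2^{1/(2t)}\comp^n$, so that
\[
(S_k^*S_k)^t=2X_n^t,\qquad(S_kS_k^*)^t=2Y_n^t.
\]
By \eqref{Xbound}, the spectral projection of $S_k^*S_k$ on $(2^{-1/t},\infty)$ tends strongly to $0$. By Lemma~\ref{lem:concentration}, so does that of $S_kS_k^*$ on $[0,(3/2)^{1/t}]$. Lemma~\ref{lem:spectral}(a) shows that $\{S_k\}$ is transitive, and thus $\comp$ is supercyclic.

Conversely, let $h$ be a supercyclic vector. A finite union of lines is nowhere dense, so there are increasing $n_k$ and scalars $c_k\neq0$ such that $S_k=c_k\comp^{n_k}$ satisfies $S_kh\to h$. Then $S_kf\to f$ on the span of the orbit of $h$. We claim that, along any subsequence of $\{n_k\}$,
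\begin{equation}\label{claim}
t_k\to0\ \text{ and }\ \sup_kH_{n_k}(t_k)<\infty\quad\Longrightarrow\quad P_{n_k}^{t_k}\to I\ \text{ strongly}.
\end{equation}

Let $H_n(t)\leq N$, and put $\gamma_k=|c_k|^{-2t}$. Lemma~\ref{lem:spectral}(b), with $R_k=2^{1/t}$, shows that
\[
\ind_{(2\gamma_k,\infty)}(X_n^t)\to0\quad\text{and}\quad\ind_{[0,\gamma_k/2]}(Y_n^t)\to0\quad\text{strongly}.
\]
For large $k$, \eqref{Hbounds} gives $\norm{X_n^t1}^2=\ip{X_n^{2t}1}{1}\leq1$. By \eqref{Hbounds} and the Cauchy--Schwarz inequality,
\[
e^{-N}\leq\ip{X_n^t1}{1}\leq2\gamma_k+\norm{\ind_{(2\gamma_k,\infty)}(X_n^t)1}.
\]
Thus $\liminf\gamma_k\geq e^{-N}/2$, and consequently $\liminf\ip{Y_n^t\nk_w}{\nk_w}\geq e^{-N}/4$ for every $w$. Now $t|b_n|^2\leq N$ and $t|b_n|\to0$. So \eqref{Ybound} gives \eqref{scaling} with $C=2N+\log4$, which proves \eqref{claim}.

After passing to a subsequence there are two cases. Suppose first that $\{b_{n_k}\}$ is bounded. By \eqref{Hbounds}, the claim then applies to every null sequence $\{t_k\}$. As $\varphi$ has no fixed point, there are increasing $m_k$ with $|b_{m_k}|\to\infty$. Thinning $\{n_k\}$, we may assume that $n_k\geq m_k$. Put $t_k=|b_{m_k}|^{-1}$. We have $P_{n_k}\leq P_{m_k}\leq I$, and $s^t$ is operator monotone for $t\leq1$, so $P_{m_k}^{t_k}\to I$ strongly. Also $H_{m_k}(t_k)\geq|b_{m_k}|\to\infty$. Hence \eqref{SC} holds along $\{m_k\}$.

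Suppose next that $|b_{n_k}|\to\infty$. Since $A$ is injective, $P_n^\tau\to I$ strongly as $\tau\downarrow0$, for each fixed $n$. The strong topology is metrisable on bounded sets, so there are $\tau_k\to0$ with $P_{n_k}^{\tau_k}\to I$. Fix $N\geq1$ and let $k$ be large. If $H_{n_k}(\tau_k)\geq N$, set $t_k=\tau_k$. Otherwise, continuity and \eqref{Hbounds} provide $t_k\in(\tau_k,N|b_{n_k}|^{-2}]$ with $H_{n_k}(t_k)=N$, and \eqref{claim} applies along these $k$. Altogether $t_k\to0$, $H_{n_k}(t_k)\geq N$ and $P_{n_k}^{t_k}\to I$ strongly. A diagonal choice as $N\to\infty$ gives \eqref{SC}.
\end{proof}

For a large class of symbols, which includes those where $A$ is similar to an isometry, only the fixed points matter.

\begin{cor}\label{cor:BS}
Let $\comp$ be bounded on $\Fh(E)$, and suppose that $A^nz\not\to0$ for every $z\neq0$. Then $\comp$ is hypercyclic if and only if it is supercyclic, if and only if $\varphi$ has no fixed point.
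\end{cor}

\begin{proof}
We have seen that a fixed point excludes supercyclicity. If there is none, choose $n_k$ with $|b_{n_k}|\to\infty$. The operators $P_n$ decrease to an injective positive operator $P$. So $P^t\leq P_n^t\leq I$ for $t\leq1$, and $P^t\to I$ strongly as $t\downarrow0$. This gives \eqref{HC}.
\end{proof}

When $\dim E<\infty$, the symbol of a bounded $\comp$ always has a fixed point \cite{JPZ17}. The following examples show how much changes in infinite dimensions.

\begin{eg}\label{eg:shift}
Let $E=\ell^2$ and $\gamma\geq0$, and set
\[
\varphi(z_1,z_2,\dots)=\big(1,\,(\tfrac12)^\gamma z_1,\,(\tfrac23)^\gamma z_2,\,(\tfrac34)^\gamma z_3,\dots\big).
\]
Since $A^*b=0$, the operator $\comp$ is bounded by Theorem~\ref{thmB}. In the standard basis,
\[
b_n=\sum_{j=1}^nj^{-\gamma}e_j,\qquad P_ne_j=\Big(\frac{j}{j+n}\Big)^{2\gamma}e_j,\qquad Q_nb_n=0.
\]
If $\gamma<1/2$, then $|b_n|^2/\log n\to\infty$, and $\comp$ is mixing. If $\gamma=1/2$, then $P_n^{1/|b_n|^2}\to e^{-1}I$, so $\comp$ is not hypercyclic. It is nevertheless supercyclic, since $H_n(t)=|b_n|^2$ and \eqref{SC} holds with $t=1/n$. If $\gamma>1/2$, then $\varphi$ has a fixed point, and $\comp$ is not supercyclic.

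The symbol with $\gamma=0$ appears in \cite[Example 2.9]{RSV20}, as one without fixed points. For it, $e^{-1/2}\comp^*$ is an isometry, $\ker\comp$ is infinite-dimensional, and $\norm{\comp^nK_w}\leq e^{\sqrt n|w|}\norm{K_w}$. So $e^{-1/2}\comp$ is a backward shift of infinite multiplicity.
\end{eg}

\begin{eg}
An injective symbol without fixed points need not induce a supercyclic operator. On $\ell^2$, let $\varphi(z)_j=a_jz_j+1-a_j$, where $a_j=1-2^{-j}$ for $j\geq1$. Then $\comp$ is bounded by Theorem~\ref{thmB}, and the only formal fixed point is $(1,1,\dots)\notin\ell^2$. If $P_n^t\to I$ strongly, then $nt\to0$. But for $2nt\leq1$,
\[
H_n(t)=\sum_j\frac{1-a_j^{2nt}}{1-a_j^{2n}}\,(1-a_j^n)^2\leq\sum_j(1-a_j)=1,
\]
so \eqref{SC} fails.
\end{eg}

\section{Concluding remarks}

Theorem~\ref{thm:hyper} treats the multiplier $\psi=1$, which already suffices to show that the absence of supercyclicity in \cite{JPZ17} and \cite{CG21} depends on finite dimensionality. Lemma~\ref{lem:spectral} applies to any multiplier, and it would be interesting to turn it into an explicit criterion for $\wcomp$ on $\Fh(E)$.

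By Example~\ref{eg:shift}, $\comp$ can be $\sqrt e$ times a backward shift, and hence chaotic and frequently hypercyclic (cf.~\cite{GP11}). Which symbols give rise to these stronger properties? We also do not know a characterisation of the cyclic composition operators when $E$ is infinite-dimensional.

\end{document}
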